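\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}{\par\medskip\noindent\textbf{Proof}\;}
{\hfill$\square$\par\medbreak}

\def\bC{\mathbb C}
\def\bQ{\mathbb Q}
\def\bZ{\mathbb Z}
\def\bP{\mathbb P}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cV{\mathcal V}
\def\Fil{\mathsf F}
\def\codim{\operatorname{codim}}
\def\Im{\operatorname{Im}}
\def\dv{\operatorname{div}}
\def\reg{\mathrm{reg}_U}
\def\MNL{M_{NL}}
\def\uc{\underline{c}}
\def\Tc{T^{\sigma}_{(p,q)}(\uc)}
\def\Dl{\Delta_{\lambda}}
\def\WXZ#1{\Omega_X^{#1}(\log Z)}
\def\tpi{2\pi\sqrt{-1}}

\title{A short proof of the Asakura--Saito theorem on the
Noether-Lefschetz locus for Beilinson-Hodge cycles}
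\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A very general surface of degree $d\geq 4$ in $\bP^3$ has Picard number one.
The exceptions form countably many families, each of codimension at least
$d-3$ \cite{G1}. Green \cite{G2} and Voisin \cite{V1} proved that for $d\geq5$
this bound is reached only by the surfaces containing a line.
Asakura and Saito \cite{AS} found the corresponding theorem for the complement
of three plane sections, with Beilinson-Hodge cycles in the place of divisor
classes. The purpose of this paper is to give a short proof of their theorem.
\medbreak

For a smooth quasi-projective complex surface $U$, a
{\it Beilinson-Hodge cycle} is an element of
$$ \Fil^0H^2(U,\bQ(2))=H^2(U,\bQ(2))\cap \Fil^2H^2(U,\bC), $$
where $\bQ(2)=(\tpi)^2\bQ$ and $\Fil^\bullet$ is the Hodge filtration.
The regulator map
$$ \reg : CH^2(U,2)\otimes\bQ\to \Fil^0H^2(U,\bQ(2)) $$
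commutes with restriction to open subsets and takes the symbol $\{g_1,g_2\}$
of two units to $d\log g_1\wedge d\log g_2$ (cf.\ \cite{Bl1}).
Beilinson's Hodge conjecture for $U$ predicts that it is onto.

Write $P=\bC[z_0,z_1,z_2,z_3]$, and let $P^l$ be its part of degree $l$.
Let $Y$ be the union of the planes $Y_i=\{z_i=0\}$, $i=1,2,3$.
Let $M\subset\bP(P^d)$ be the space of smooth surfaces $X$ of degree $d$ that
are transversal to $Y$, so that $X\cup Y$ has normal crossings, and put
$U=X\setminus Y$. Since $\bP^3\setminus Y\cong\bC\times(\bC^*)^2$, the
cycles on $U$ that come from $\bP^3\setminus Y$ are the rational multiples of
$$ \omega=d\log\frac{z_2}{z_1}\wedge d\log\frac{z_3}{z_1}
 =\reg\Big\{\frac{z_2}{z_1},\frac{z_3}{z_1}\Big\}. $$

\begin{defn}\label{d0-1}
The Noether-Lefschetz locus $\MNL\subset M$ consists of those $X$ for which
$\Fil^0H^2(U,\bQ(2))\neq\bQ\,\omega$. Its irreducible components are the maximal
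irreducible closed analytic subsets of $M$ that it contains.
\end{defn}

\begin{defn}\label{d0-2}
Let $p,q\geq0$ be coprime with $d=r(p+q)$, $r\in\bZ$. Let
$\uc=[c_1:\dots:c_r]\in\bP^{r-1}$, and let $\sigma$ be a permutation of
$\{1,2,3\}$. Then $\Tc$ denotes the set of $X\in M$ having an equation
$$ wA+\prod_{\nu=1}^r
\big(c\,z_{\sigma(1)}^{p+q}-c_\nu z_{\sigma(2)}^pz_{\sigma(3)}^q\big)
\qquad(w\in P^1,\ A\in P^{d-1},\ c\in\bC^*). $$
We call $\uc$ torsion if it has a representative whose entries are all roots of
unity.
\end{defn}

The following is the main theorem of \cite{AS}. It is stated there for
$d\geq4$; the proof below covers $d=3$ as well.

\begin{thm}\label{main}
Let $d\geq3$ and put $N=\binom{d+2}{2}-5$.
\begin{itemize}
\item[$(1)$] Every irreducible component $T$ of $\MNL$ has $\codim_M T\geq N$.
\item[$(2)$] The components of codimension $N$ are exactly the non-empty
$\Tc$ with $\uc$ torsion.
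\item[$(3)$] For a general member of any $\Tc$, the map $\reg$ is surjective.
\end{itemize}
\end{thm}

As in \cite{AS}, ``general'' means outside countably many locally closed
analytic subsets of smaller dimension.
\medbreak

The proof in \cite{AS}, the only earlier one known to us, follows the method of
Green and Voisin. A cycle is represented by a polynomial $Q\in P^{d-1}$, and the
tangent space of its locus lies in the ideal $(J:Q)$, where $J$ is a Jacobian
ideal. A variant of Otwinowska's theorem \cite{Ot} on Hilbert functions gives
the bound $N$, and in the extremal case a linear form $w$ with $wQ\in J$.
Two further sections, with a dimension count on a stratified incidence variety
and a three-case study of the degenerate positions of $w$, then lead to the
equation of $X$.

We keep this framework and replace both of its difficult steps.
First, $Q$ has the same degree as one of the generators of $J$. Once their
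common factor is cancelled, the bound is the difference of two values of the
Hilbert function of a complete intersection (Th.\ref{t3-1}), and Otwinowska's
theorem is not needed. Secondly, we write $wQ=v(F)$, where $F$ is the equation of
$X$ and $v$ is a linear vector field, and differentiate this relation once
along the locus. The outcome is the identity
$$ v(w)=(\dv v)\,w, $$
which excludes all the degenerate positions of $w$ together and yields the
equation of $X$. Part (3) follows with no further calculation.
In addition, Stokes' formula takes the place of Deligne cohomology in producing
the roots of unity.

The symbol and the residue calculation in \S1, the countability argument in
\S2 and the analysis of exponents in \S4 are taken from \cite{AS}.
The period formula in \S1 is the classical one for the tame symbol
(cf.\ \cite{D2}). Lem.\ref{l3-1} is Griffiths' calculus of residues \cite{Gr}
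with logarithmic poles; for second order calculations on the classical
Noether-Lefschetz locus see Maclean \cite{Ma}. Th.\ref{t3-1} bounds the Hilbert
function of the almost complete intersection $J+(Q)$, and is close in spirit to
the bounds of Francisco \cite{Fr}. Its inequality can also be deduced from the
Eisenbud-Green-Harris conjecture, whose proof is announced in \cite{OA}.
We use neither result.
\medbreak

Besides textbook geometry and topology, we rely on four standard facts.
\begin{itemize}
\item[(a)] The logarithmic $2$-forms on a normal crossing compactification
$(X,Z)$ of a smooth surface $U$ map isomorphically onto $\Fil^2H^2(U,\bC)$
(\cite{D1}, \S3.2).
\item[(b)] In a smooth family of such pairs, $\Fil^2$ is a holomorphic subbundle
of $H^2$. The Gauss-Manin derivative of a section, taken modulo $\Fil^2$, is its
cup product with the Kodaira-Spencer class, an element of $H^1(X,\WXZ1)$
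(\cite{K}, \S1.4).
\item[(c)] For a smooth closed curve $W\subset U$ the sequence
$$CH^2(U,2)\to CH^2(U\setminus W,2)\to\Gamma(W,\cO^*)$$
is exact \cite{Bl2}. On symbols the second map is the tame symbol, up to sign.
\item[(d)] (Macaulay; \cite{V2}, Th.6.19.) If $K\subset P$ is generated by a
regular sequence of forms of degrees $e_0,\dots,e_3$ and $s=\sum(e_j-1)$, then
multiplication $(P/K)^l\otimes(P/K)^{s-l}\to(P/K)^s\cong\bC$ is a perfect pairing.
\end{itemize}

\section{The loci $\Tc$ and their cycles}

From now on we replace $M$ and its subsets by their inverse images in
$P^d\setminus\{0\}$, which does not affect codimensions. For $F\in M$ put
$X=\{F=0\}$, $Z_i=X\cap Y_i$ and $Z=X\cap Y$. Write
$\partial_j=\partial/\partial z_j$ and $o=(1,0,0,0)$. By Euler's formula, the
condition $F\in M$ means that
\begin{equation}\label{trans}
\partial_0F,\ z_1\partial_1F,\ z_2\partial_2F,\ z_3\partial_3F
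\ \text{ have no common zero in }\bP^3.
\end{equation}
In particular $F$ and $\partial_0F$ do not vanish at $o$. Each $Z_i$ is a smooth
plane curve, and each $Z_i\cap Z_j$ consists of $d$ distinct points.
Adjunction gives $\WXZ2\cong\cO_X(d-1)$ and an isomorphism
\begin{equation}\label{phi}
\phi:P^{d-1}\to H^0(X,\WXZ2),\qquad
\phi(Q)=\frac{Q}{\partial_0F}\,\omega
=\pm\operatorname{Res}_X\frac{Q\,\Omega}{F}.
\end{equation}
Here $\Omega=\iota_E\eta$ is the contraction of
$\eta=dz_0\wedge d\log z_1\wedge d\log z_2\wedge d\log z_3$ with the Euler field
$E=\sum_j z_j\partial_j$. Using (a), we identify logarithmic forms with their
classes.

By a {\it shear} we mean the replacement of the coordinate $z_0$ by $w=z_0-l$,
where $l$ is a linear form in $z_1,z_2,z_3$. It leaves $Y$, $\omega$,
$\partial_0$ and $\phi$ unchanged. For any such $w$ we can write $F=wA+C$ with
$C=F(l,z_1,z_2,z_3)$, and then
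\begin{equation}\label{sqfree}
C\text{ is square-free and is divisible by none of }z_1,z_2,z_3.
\end{equation}
Indeed, a repeated factor $D$ would make $X$ singular on $\{w=A=D=0\}$, and a
factor $z_i$ would give a line in $Z_i$.

\begin{lem}\label{l1-1}
$\Tc$ is non-empty if and only if the $c_\nu$ are distinct and non-zero.
It is then an irreducible closed algebraic subset of $M$ of codimension $N$.
\end{lem}

\begin{proof}
By symmetry we may take $\sigma$ to be the identity and $p\geq q$.
Let $F=wA+C$ be as in Def.\ref{d0-2}, with $C$ the product.
Since $F(o)\neq0$, we can scale $w$ to the form $z_0-l$, and the condition on the
$c_\nu$ is necessary by \eqref{sqfree}. Suppose it holds, and take $F=z_0A+C$ with
$A$ general. By Bertini's theorem on $\bP^3$ and on the strata of $Y$,
\eqref{trans} has to be checked only on the curve $z_0=C=0$. There
$\partial_0F=A$, and the $z_i\partial_iF=z_i\partial_iC$ have finitely many common
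zeros, which $A$ avoids. So $F\in M$.

The products $\prod_\nu(az_1^{p+q}-bc_\nu z_2^pz_3^q)$ with $(a,b)\in\bC^2$ form a
closed irreducible cone $\cC$ of dimension $2$, since they are homogeneous in
$(a,b)$ and vanish only for $a=b=0$. Put
$$ \widetilde T=\{(F,l)\in M\times\bC^3\mid F(l,z_1,z_2,z_3)\in\cC\}. $$
This is closed in $M\times\bC^3$. Through $F=(z_0-l)A+C$ it is an open subset of
$\bC^3\times\cC\times P^{d-1}$, so it is irreducible of dimension
$5+\dim P^{d-1}=\dim P^d-N$. By \eqref{sqfree} we have $ab\neq0$ on
$\widetilde T$, so its image in $M$ is $\Tc$.

Finally, $C$ has multiplicity $rp\geq d/2>1$ at $z_1=z_2=0$. Hence
$\{z_0=l\}$ is the tangent plane of $X$ at one of the $d$ points of $Z_1\cap Z_2$.
These $d$ planes vary continuously with $F\in M$, and by transversality they
never contain $o$. Therefore $\widetilde T\to M$ is proper with finite fibers,
and the lemma follows.
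\end{proof}

After a shear and a permutation of $z_1,z_2,z_3$, which changes $\omega$ at most
by a sign, a member of $\Tc$ has the equation
\begin{equation}\label{normal}
F=z_0A+\prod_{\nu=1}^r(c\,z_1^m-c_\nu z_2^pz_3^q),\qquad m=p+q.
\end{equation}
For such $F\in M$ put
$$ u=\frac{c_1z_2^pz_3^q}{c\,z_1^m},\qquad y=\frac{z_0}{z_1},\qquad
\xi=d\log u\wedge d\log y. $$
Eliminating $dy$ by means of $dF=0$ in the chart $z_1=1$, we find
\begin{equation}\label{xi}
\xi=\frac{qz_2\partial_2F-pz_3\partial_3F}{z_0\,\partial_0F}\,\omega
=\phi(qz_2\partial_2A-pz_3\partial_3A).
\end{equation}
Thus $\xi\in H^0(X,\WXZ2)$.

\begin{prop}\label{p1-1}
Let $F\in M$ be as in \eqref{normal}.
\begin{itemize}
\item[$(1)$] The forms $\omega$ and $\xi$ are linearly independent.
If $a,b\in\bC$ and $a\omega+b\xi\in H^2(U,\bQ(2))$, then $a,b\in\bQ$.
\item[$(2)$] If $\uc$ is torsion, then $\xi\in\Im(\reg)$.
\item[$(3)$] If $\xi\in H^2(U,\bQ(2))$, then $\uc$ is torsion.
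\end{itemize}
\end{prop}

\begin{proof}
(1) Each of $Z_2\cap Z_3$, $Z_1\cap Z_2$, $Z_1\cap Z_3$ contains a point with
$z_0\neq0$. On suitably oriented small tori around these three points, the
periods of $a\omega+b\xi$ are $(\tpi)^2$ times $a$, $a+pb$, $a-qb$.
Both assertions follow because $(p,q)\neq(0,0)$.

(2) The plane section $W=X\cap\{z_0=0\}$ is the sum of the reduced curves
$W_\nu=\{z_0=cz_1^m-c_\nu z_2^pz_3^q=0\}$, which are smooth and disjoint in $U$.
On $U$ the function $y$ has divisor $W\cap U$, and $u$ is a unit with the constant
value $c_1/c_\nu$ on $W_\nu$. If $\uc$ is torsion, the tame symbol of $\{u,y\}$
therefore has finite order, and by (c) the symbol lifts to some
$\beta\in CH^2(U,2)\otimes\bQ$. The logarithmic forms $\reg(\beta)$ and $\xi$ have
the same class on $U\setminus W$. They are equal by (a) applied to $U\setminus W$.

(3) Write $c_1/c_\nu=\exp(\tpi\,\theta_\nu)$. The group $H_2(U,\bZ)$ is generated
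by closed oriented surfaces $\Gamma$ mapped smoothly to $U$ and transversally to
$W$. Cut $\Gamma$ along the inverse image $\delta$ under $u$ of a general ray from
the origin; $\delta$ is a union of closed curves that miss $W$.
Off $\delta\cup W$ we have $\xi=d(\log u\cdot d\log y)$, so Stokes' formula gives
$$ \int_\Gamma\xi=\pm\tpi\int_\delta d\log y
-\tpi\sum_\nu(\Gamma\cdot W_\nu)\log\frac{c_1}{c_\nu}. $$
The first term on the right lies in $(\tpi)^2\bZ$. Hence, under the hypothesis
of (3), the class $\theta=\sum_\nu\theta_\nu[W_\nu]\in H^2(X,\bC)$ has a rational
restriction to $U$. The kernel of $H^2(X)\to H^2(U)$ is spanned by the $[Z_i]$,
which all equal the hyperplane class $H$. So $\theta\in H^2(X,\bQ)+\bC H$.

We have $H\cdot W_\nu=m$, and $W_\mu\cdot W_\nu=m^2$ for $\mu\neq\nu$ by
B\'ezout's theorem in the plane $z_0=0$. As $H=\sum[W_\nu]$, we get
$W_\nu^2=m-(r-1)m^2$. Since $W_\mu-W_\nu$ is orthogonal to $H$, the number
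$$ \theta\cdot(W_\mu-W_\nu)=m(1-d)(\theta_\mu-\theta_\nu) $$
is rational. Thus every $c_\nu/c_\mu$ is a root of unity.
\end{proof}

Parts (1) and (2) give the following.

\begin{cor}\label{c1-1}
If $\uc$ is torsion, then $\Tc\subset\MNL$.
\end{cor}

\section{Reduction to a local statement}

Let $\Delta\subset M$ be an open ball, and let $\lambda$ be a flat section over
$\Delta$ of the local system with fibers $H^2(U,\bC)$. By (b),
$$ \Dl=\{F\in\Delta\mid\lambda(F)\in\Fil^2H^2(U,\bC)\} $$
is a closed analytic subset of $\Delta$. The class $\omega$ is flat, as it comes
from $\bP^3\setminus Y$. Hence $\MNL\cap\Delta$ is the union of the countably many
$\Dl$ for which $\lambda$ is {\it rational}, that is, has values in
$H^2(U,\bQ(2))$, and $\lambda\notin\bC\omega$. Our key theorem is the following.

\begin{thm}\label{key}
Let $\lambda\notin\bC\omega$, and let $S$ be a connected locally closed complex
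submanifold of $M$ contained in $\Dl$.
\begin{itemize}
\item[$(1)$] $\codim_M S\geq N$.
\item[$(2)$] Suppose that equality holds, and let $F\in S$. After a shear and a
permutation of $z_1,z_2,z_3$, the polynomial $F$ has the form \eqref{normal}, and
$\lambda(F)=a\omega+b\xi$ with $a\in\bC$, $b\in\bC^*$.
\end{itemize}
\end{thm}

We first show how Th.\ref{main} follows. If $\lambda$ is rational in
Th.\ref{key}(2), then Pr.\ref{p1-1} shows in turn that $a,b\in\bQ$, that $\uc$ is
torsion, and that $\xi\in\Im(\reg)$. So in this case every $F\in S$ satisfies
\begin{equation}\label{concl}
F\in\Tc\text{ for some $\sigma,p,q$ and torsion }\uc,
\quad\text{and}\quad\lambda(F)\in\Im(\reg).
\end{equation}

Let $T\subset\MNL$ be an irreducible closed analytic subset of $M$.
By Baire's theorem, some connected open subset $S\neq\emptyset$ of its smooth
locus lies in a single $\Dl$ with $\lambda\notin\bC\omega$ rational.
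Hence $\codim T\geq N$, which proves Th.\ref{main}(1).

If $\codim T=N$, then by \eqref{concl} the countably many closed sets $\Tc$ with
$\uc$ torsion cover $S$. One of them contains a non-empty open subset of $S$, and
therefore contains $T$. It equals $T$ by Lem.\ref{l1-1}. Conversely, a non-empty
$\Tc$ with $\uc$ torsion lies in $\MNL$ by Cor.\ref{c1-1} and is irreducible of
codimension $N$. It is maximal by the bound just proved.
This gives Th.\ref{main}(2).

Now let $\uc$ be arbitrary. Cover the smooth locus of $\Tc$ by countably many
connected open subsets $S$, each lying in a ball $\Delta$. Remove from $\Tc$ its
singular locus and all the sets $S\cap\Dl$ with $\lambda$ rational and
$S\not\subset\Dl$. At a remaining point $F\in S$, a Beilinson-Hodge cycle outside
$\bQ\omega$ extends to a rational $\lambda\notin\bC\omega$ with $S\subset\Dl$.
Since $\codim S=N$, it lies in $\Im(\reg)$ by \eqref{concl}. So does $\omega$, and
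Th.\ref{main}(3) is proved.

\section{Estimate in the Jacobian ring}

Here we prove Th.\ref{key}(1). For $F\in S$ write $\lambda(F)=\phi(Q)$.
Then $Q\in P^{d-1}$ depends holomorphically on $F\in S$, and
$Q\notin\bC\,\partial_0F$ because $\phi(\partial_0F)=\omega$. Put
$$ J=(\partial_0F,\ z_1\partial_1F,\ z_2\partial_2F,\ z_3\partial_3F),\qquad
I=\{G\in P\mid GQ\in J\}. $$
For $k\geq0$ let $\cV^k$ be the space of vector fields
$$ V=B_0\partial_0+\sum_{i=1}^3B_iz_i\partial_i
\qquad(B_0\in P^{k+1},\ B_1,B_2,B_3\in P^k), $$
so that $J^{d+k}=\{V(F)\mid V\in\cV^k\}$. The divergence of $V$ with respect to
$\eta$ is
$$\dv V=\partial_0B_0+\sum_{i=1}^3z_i\partial_iB_i.$$

\begin{lem}\label{l3-1}
Let $G$ lie in the tangent space $T_FS\subset P^d$, and let $\dot Q$ be the
derivative of $Q$ in the direction $G$.
\begin{itemize}
\item[$(1)$] $G\in I^d$.
\item[$(2)$] If $GQ=V(F)$ with $V\in\cV^{d-1}$, then $\dot Q=\dv V$.
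\end{itemize}
\end{lem}

\begin{proof}
(1) The Kodaira-Spencer class of $G$ is its coboundary for the exact sequence of
logarithmic tangent sheaves
$$ 0\to\Theta_X(-\log Z)\to\Theta_{\bP^3}(-\log Y)|_X
\xrightarrow{\ V\mapsto V(F)\ }\cO_X(d)\to0. $$
Tensoring with $\WXZ2\cong\cO_X(d-1)$ turns the first term into $\WXZ1$.
Since $\lambda$ is flat, (b) says that $GQ$ has zero coboundary for the twisted
sequence, so it lifts to a section of the middle term. The Euler sequence gives
$$\Theta_{\bP^3}(-\log Y)
=\cO(1)\,\partial_0\oplus\cO\,z_2\partial_2\oplus\cO\,z_3\partial_3,$$
and all sections of $\cO_X(k)$ come from $P^k$. Hence $GQ\in J+(F)=J$.

(2) The form $\iota_V\eta/F$ is homogeneous of degree $0$, and its differential is
$(\dv V/F-V(F)/F^2)\,\eta$. By Cartan's formula,
$$ \Big(\frac{\dv V}{F}-\frac{V(F)}{F^2}\Big)\Omega
=-d\Big(\frac{\iota_E\iota_V\eta}{F}\Big), $$
which is exact on $\bP^3\setminus(X\cup Y)$. Let $\tau\subset\bP^3\setminus(X\cup Y)$
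be the tube over a $2$-cycle of $U$. By \eqref{phi} and the flatness of $\lambda$,
the integral $\int_\tau Q\,\Omega/F$ is constant near the given point of $S$.
Differentiating it, we get
$$ 0=\int_\tau\Big(\frac{\dot Q}{F}-\frac{GQ}{F^2}\Big)\Omega
=\int_\tau\frac{\dot Q-\dv V}{F}\,\Omega. $$
So all periods of $\phi(\dot Q-\dv V)$ vanish, and (a) gives $\dot Q=\dv V$.
\end{proof}

Since $T_FS\subset I^d$, Th.\ref{key}(1) follows from the next statement.

\begin{thm}\label{t3-1}
$\dim P^d/I^d\geq N$. If equality holds, then $\dim I^1=1$.
\end{thm}

\begin{proof}
Write $\partial_0F=gf$ and $Q=gh$ with $f,h$ coprime. Their common degree $e$
satisfies $1\leq e\leq d-1$, as $Q\notin\bC\,\partial_0F$.
Let $f_1,f_2,f_3$ be a general basis of the span of the $z_i\partial_iF$.
By \eqref{trans} this linear system has no base point on the curve $f=h=0$, so
$f_1$ and $f_2$ have no common zero on that curve. Recall that four forms of
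positive degree without a common zero in $\bP^3$ are a regular sequence, in any
order. Thus both $h$ and $f_3$ are non-zero-divisors in
$$ R=P/(f,f_1,f_2), $$
and $g$ is a non-zero-divisor modulo $(f_1,f_2,f_3)$. Cancelling $g$, we see that
$G\in I$ if and only if $Gh\in f_3R$. Therefore
$P^d/I^d\cong hR^d/(hR^d\cap f_3R^e)$. With $n_k=\dim P^k=\binom{k+3}{3}$ we obtain
\begin{align*}
\dim P^d/I^d\ \geq\ \dim R^d-\dim R^e
&=(n_d-n_{d-e}-2)-(n_e-1)\\
&\geq n_d-n_{d-1}-n_1-1=N.
\end{align*}
The second inequality holds because $n_k$ is a strictly convex function of
$k\geq0$.

Suppose $\dim P^d/I^d=N$. Then $f_3R^e\subset hR^d$, and $e$ is $1$ or $d-1$.
If $e=1$, then $f$ is a non-zero element of $I^1$. If $e=d-1$, apply (d) to
$K=(f,h,f_1,f_2)$, for which $s=4d-6$. The class of $f_3$ in $(P/K)^d$ is killed by
$P^{d-1}$, hence by $P^{3d-6}$, and so it is zero. Thus $f_3=wh$ in $R$ for some
$w\in P^1$, and $w$ is a non-zero element of $I^1$.
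Finally, $\dim I^1\geq2$ would give $\dim P^d/I^d\leq d+1<N$.
\end{proof}

\section{Proof of the key theorem}

We turn to Th.\ref{key}(2), so assume $\codim S=N$. By \S3, at every point of $S$
we have $T_FS=I^d$ and $\dim I^1=1$. The map $v\mapsto v(F)$ from $\cV^0$ to $J^d$
is bijective, because the generators of $J$ form a regular sequence and so have no
relation of degree less than $2d-1$. Hence the linear map
\begin{equation}\label{lin}
P^1\oplus\cV^0\to P^d,\qquad(w,v)\mapsto wQ-v(F)
\end{equation}
has a one-dimensional kernel for every $F\in S$. Locally on $S$ we can therefore
choose $w\neq0$ and $v$, holomorphic in $F$, such that
\begin{equation}\label{rel}
wQ=v(F),\qquad v=L\partial_0+\sum_{i=1}^3\gamma_iz_i\partial_i
\quad(L\in P^1,\ \gamma_i\in\bC).
\end{equation}
Put $\ell=\dv v=L(o)$. The key lemma, proved in \S5, is the following.

\begin{lem}\label{keylem}
$v(w)=\ell w$ and $w(o)\neq0$.
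\end{lem}

Fix $F\in S$. By the lemma, after scaling $(w,v)$ and applying a shear we may
assume $w=z_0$ and $v=\ell z_0\partial_0+\sum\gamma_iz_i\partial_i$.
Then \eqref{rel} becomes
\begin{equation}\label{rel2}
z_0(Q-\ell\,\partial_0F)=\sum_{i=1}^3\gamma_iz_i\partial_iF,
\end{equation}
and $\gamma=(\gamma_1,\gamma_2,\gamma_3)\neq0$ since $Q\notin\bC\,\partial_0F$.
Write $F=z_0A+C(z_1,z_2,z_3)$. Setting $z_0=0$ in \eqref{rel2} gives
$\sum\gamma_iz_i\partial_iC=0$. So the exponents $\alpha$ of the monomials of $C$
lie on the line
$$ \alpha_1+\alpha_2+\alpha_3=d,\qquad
\gamma_1\alpha_1+\gamma_2\alpha_2+\gamma_3\alpha_3=0, $$
and their convex hull is a segment. By \eqref{sqfree}, each of the three
coordinates $\alpha_i$ vanishes at one of its two ends. After a permutation, the
ends are therefore $(d,0,0)$ and $(0,rp,rq)$, where $p,q\geq0$ are coprime and
$r(p+q)=d$. The lattice points of this segment are $((r-j)(p+q),jp,jq)$ for
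$0\leq j\leq r$. Hence $C$ is a binary form of degree $r$ in $z_1^{p+q}$ and
$z_2^pz_3^q$ in which $z_1^d$ occurs. Factoring it gives \eqref{normal}.

Since $\gamma$ is orthogonal to both ends, $\gamma=b\,(0,q,-p)$ with $b\neq0$.
Now \eqref{rel2} and \eqref{xi} show that $\lambda(F)=\phi(Q)=\ell\omega+b\xi$.
This proves Th.\ref{key}(2).

\section{Proof of the key lemma}

Let $G\in P^{d-1}$. Then $wG\in I^d=T_FS$, and we denote by a dot the derivative
in the direction $wG$. Since $(wG)Q=(Gv)(F)$, Lem.\ref{l3-1}(2) gives
$$ \dot Q=\dv(Gv)=v(G)+\ell G. $$
Differentiating $wQ=v(F)$, we obtain
$$ \dot wQ+w\,v(G)+\ell wG=\dot v(F)+v(w)\,G+w\,v(G), $$
that is,
$$ (v(w)-\ell w)\,G=\dot wQ-\dot v(F). $$
Thus $(v(w)-\ell w)P^{d-1}$ lies in the image of \eqref{lin}. This image has
dimension $4+7-1=10\leq\dim P^{d-1}$. If the linear form $v(w)-\ell w$ were not zero,
the two spaces would coincide, and the form would divide every element of $J^d$.
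That contradicts \eqref{trans}. Hence $v(w)=\ell w$.

Suppose now that $w(o)=0$, say $w=a_1z_1+a_2z_2+a_3z_3$. Evaluating \eqref{rel} at
$o$ gives $\ell\,\partial_0F(o)=0$. So $\ell=0$, and
$\sum a_i\gamma_iz_i=v(w)=0$. Thus $\gamma_i=0$ whenever $a_i\neq0$.
If $a_i=0$, let $\{i,j,k\}=\{1,2,3\}$ and evaluate \eqref{rel} at a zero of
$\partial_0F$ on the line $z_j=z_k=0$. There $w=0$, while $z_i\partial_iF\neq0$ by
\eqref{trans}, so again $\gamma_i=0$. We are left with $wQ=L\,\partial_0F$.
As $\partial_0F(o)\neq0$, the form $w$ does not divide $\partial_0F$. It therefore
divides $L$, and $Q\in\bC\,\partial_0F$, a contradiction.
This proves Lem.\ref{keylem}, and with it Th.\ref{main}.

\end{document}
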